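\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}
\newcommand{\assum}[1]{\medskip\noindent{\bf Assumption #1.}}

\title{Recursive Equilibria in Economic Dynamics with a Non-Smooth Fiscal Policy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the decentralized continuous-time growth model in which taxes, public spending and externalities are locally Lipschitz functions of aggregate capital and consumption, and also depend on an arbitrary Markov shock. Utility may be unbounded, and the return on capital need not be monotone in any variable. With one capital good, we prove that a recursive equilibrium on the natural state space exists. In fact, the set of all competitive equilibria, including sunspot equilibria, has a least and a greatest element. Both are recursive, and both are obtained by monotone iteration. With two capital goods, existence fails: in a standard deterministic economy, there is an open set of arbitrarily small capital taxes for which competitive equilibria exist from every initial state but no recursive equilibrium exists.
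\end{abstract}

\section{Introduction}
Macroeconomists usually solve a dynamic model by looking for a policy function, which expresses consumption in terms of current capital and current shocks. For a planner's problem, dynamic programming justifies this practice. Hosoya \cite{H} gave such a justification for continuous-time growth models with unbounded utility and a kinked fiscal rule, by characterizing the value function through the Hamilton--Jacobi--Bellman (HJB) equation. He pointed out that fiscal policy separates the planner's solution from the market outcome. Among the problems that he left open are the decentralized model, stochastic and multidimensional models, and an iterative solution method.

In the decentralized model, even the existence of a policy function is in doubt. Such a function is called a {\bf recursive equilibrium}. Coleman \cite{C} and Greenwood and Huffman \cite{GH} constructed recursive equilibria under monotonicity conditions on the distorted return on capital. Santos \cite{S} showed that, in general, recursive equilibria may be discontinuous or absent. Later work has either widened the class of economies to which monotone methods apply \cite{MMR,DRW} or added auxiliary state variables \cite{FMPS}. These monotonicity conditions are restrictive for fiscal policy. Under a Keynesian rule, for example, the tax rate responds to consumption, which is the unknown itself.

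We show that in continuous time no such condition on the return is needed if there is one capital good. Under standard boundary conditions, there are two recursive equilibria that enclose every competitive equilibrium, however it depends on history or on sunspots (Theorem 1). They are limits of monotone iterations, and each iterate is a valid bound for all equilibria. Consequently, recursive methods detect all indeterminacy: the equilibrium from a state is unique if and only if the two policy functions agree at that state (Corollary 1). We also obtain global comparative statics (Corollary 2).

The reason is a change of variables. Let $P$ be marginal utility and $K$ capital. The equilibrium system for $(K,P)$ has no order structure. However, for a sufficiently steep function $\varphi$, the system for $(K,P+\varphi(K))$ always exhibits strategic complementarity.

The restriction to one capital good cannot be removed. We take two independent sectors with square-root utility and technology, whose undistorted equilibrium is unique and has a linear policy function. Arbitrarily small smooth taxes, depending only on the capital stocks, destroy every recursive equilibrium of this economy, continuous or not. The failure persists under all uniformly small changes of the tax rule (Theorem 2).

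Section 2 describes the model, and Section 3 proves the results for one capital good. Section 4 treats the Keynesian rule and the economy with two capital goods. Section 5 compares our results with earlier work, and Section 6 concludes. Two elementary lemmas are proved in the appendix.

\section{Model and Definitions}
\subsection{Model}
Capital takes values in $I=]0,\bar k]$. The shock is a time-homogeneous Markov process on a Polish space $S$. It is given by a Borel family $(\Pi_z)_{z\in S}$ of laws on the space $\mathcal D$ of c\`adl\`ag paths in $S$. A {\bf basis from $z$} is a filtered probability space with the usual conditions and trivial $\F_0$, together with an adapted c\`adl\`ag process $Z$ such that $Z_0=z$ and the law of $Z_{t+\cdot}$ given $\F_t$ is $\Pi_{Z_t}$. We assume that a basis from each $z$ exists, as it does for every Feller process. The filtration may carry extrinsic information, that is, sunspots. A deterministic economy is a special case.

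Firms and the government are summarized by two Borel functions on $I\times\R_{++}\times S$. If aggregate capital is $k$ and aggregate consumption is $c$, then $F(k,c,z)$ is net investment and $R(k,c,z)$ is the return on capital after taxes and depreciation. The remaining income of the household is
\[w(k,c,z)=F(k,c,z)+c-kR(k,c,z).\]
The household takes the aggregate processes $(K,C)$ as given. With $r_t=R(K_t,C_t,Z_t)$ and $w_t=w(K_t,C_t,Z_t)$, it solves
\begin{equation}\label{HH}
\begin{split}
\max~~~&U(c)=\E\int_0^\infty e^{-\rho t}u(c_t)\,dt\\
\mbox{subject to}~~~&\dot k_t=r_tk_t+w_t-c_t,\quad k_t\ge0,\quad k_0=K_0.
\end{split}
\end{equation}

\assum{1} $\rho>0$. The function $u$ is $C^2$ on $\R_{++}$, with $u'>0>u''$, $u'(0+)=\infty$ and $u'(\infty)=0$. For some $\theta>0$, $\inf_{0<c\le1}c^\theta u(c)>-\infty$. We set $u(0)=u(0+)$.

\assum{2} On each compact subset of $I\times\R_{++}$, $F$ and $R$ are bounded and Lipschitz in $(k,c)$, uniformly in $z$. For some $\kappa>0$, $F(k,c,z)+\kappa c$ is nonincreasing in $c$ and is at most $\bar f(k)$, where $\bar f:\R_+\to\R_+$ is continuous and nondecreasing with $\bar f(0)=0$. Moreover, $F(\bar k,c,z)\le0$.

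\assum{3} $w\ge0$, and $R\ge-d$ for some $d\ge0$. There is $k_1\in I$ such that $R(k,c,z)\ge\rho$ whenever $k\le k_1$.

\medskip
Every CRRA utility, including $\log c$, satisfies Assumption 1. The number $\bar k$ is any stock that is too large to be increased. The last part of Assumption 3 is a weak Inada condition. We assume no concavity or monotonicity in $k$, no monotonicity of $R$ in $c$, and no order or continuity in $z$.

\subsection{Admissibility and Equilibrium}
Fix a basis. Let $K$ be adapted and locally absolutely continuous with values in $I$, and let $C$ be adapted, c\`adl\`ag and positive. Since $-d\le r_t\le(\bar f(K_t)+C_t)/K_t$, the paths of $r$ and $w$ are locally bounded. A progressively measurable, locally integrable process $c\ge0$ is {\bf admissible} if the constraints in (\ref{HH}) hold and $U(c)$ is defined in $[-\infty,\infty]$.

The pair $(K,C)$ is an {\bf equilibrium} if
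\[\dot K_t=F(K_t,C_t,Z_t)\quad\mbox{a.e.},\]
$U(C)$ is finite, and $U(C)\ge U(c)$ for every admissible $c$. By the definition of $w$, the plan $C$ is admissible and generates the wealth $K$.

A Borel function $\gamma:I\times S\to\R_{++}$ is a {\bf recursive equilibrium} if, for every $k_0\in I$ and every basis, there is an equilibrium with $K_0=k_0$ such that $C_t=\gamma(K_t,Z_t)$ a.s.\ for each $t$.

\subsection{The Euler Equation}
Let $\hat c=(u')^{-1}$, and put
\[b(k,p,z)=F(k,\hat c(p),z),\qquad \lambda(k,p,z)=\big(R(k,\hat c(p),z)-\rho\big)p.\]
Both functions are locally Lipschitz in $(k,p)$, and the slope of $b$ in $p$ is locally bounded below by a positive constant, uniformly in $z$.

We define two bounds for marginal utility. The lower bound is
\[p_-(k)=e^{-2(\rho+d)\sqrt k}\int_1^2u'\Big(\frac{\bar f(ks)+\sqrt{ks}}{\kappa}\Big)ds.\]
Let $c_{\max}=\hat c(p_-(\bar k))$, $\varepsilon_0=\rho/(2\theta)$, and
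\[U_0(k)=\int_0^\infty e^{-\rho s}u\big(\tfrac12\varepsilon_0\min\{k,k_1\}e^{-\varepsilon_0s}\big)ds.\]
This function is nondecreasing, and it is finite by Assumption 1. The upper bound is $p_+(k)=n(k)/k$. Here $n$ is $C^1$, nonincreasing, constant on $[k_1,\bar k]$, and so large that
\begin{equation}\label{PPLUS}
p_+(k)>\max\Big\{p_-(k),\ u'(\rho k),\ \frac2k\Big(\frac{u(c_{\max})}{\rho}-U_0(k)\Big)\Big\}.
\end{equation}
Such an $n$ exists because the right-hand side is bounded on compact subsets of $I$.

\begin{lem}\label{L1}
The functions $p_\pm$ are $C^1$ and decreasing, and $p_-(0+)=\infty$. Moreover, the following hold for all $z$.
\begin{enumerate}[i)]
\item If $p\le p_-(k)$, then $b\le-\sqrt k$ and $(p_-'(k)/p_-(k))\,b+\lambda/p\ge0$.
\item If $p=p_+(k)$, then $p_+'(k)b+\lambda\le0$. If also $k\le k_1$, then $b\ge0$.
\item There are constants $L_0,\beta_0>0$ such that $|b|\le L_0$ and $\lambda\ge-\beta_0$ whenever $p_-(k)\le p\le p_+(k)$.
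\end{enumerate}
\end{lem}

We call an adapted pair $(K,P)$ an {\bf Euler path} if $K$ is locally absolutely continuous with values in $I$, $P$ is c\`adl\`ag, $p_-(K)\le P\le p_+(K)$, $\dot K=b(K,P,Z)$ a.e., and
\[P_t+\int_0^t\lambda(K_s,P_s,Z_s)\,ds\quad\mbox{is a local martingale.}\]
By Lemma \ref{L1} iii), $P_t-\beta_0t$ is then a supermartingale, and so
\begin{equation}\label{EP}
\E P_\sigma\le P_0+\beta_0T\quad\mbox{for every stopping time }\sigma\le T.
\end{equation}

\section{Results}
Assumptions 1--3 are in force throughout this section.

\subsection{Differential Equations with Upward Jumps}
Our policy functions may be discontinuous, but they jump in only one direction. We often use the following fact and its mirror image for decreasing limits of right-continuous functions.
\begin{enumerate}[(E)]
\item If $f_j$ are nondecreasing and left-continuous, $f_j\uparrow f$ and $x_j\uparrow x$, then $f$ is nondecreasing and left-continuous, and $f_j(x_j)\uparrow f(x)$.
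\end{enumerate}

\begin{lem}\label{L2}
Let $V:\R\times S\to\R$ be bounded and Borel. Suppose that $V(k,z)+\nu k$ is nondecreasing and left-continuous in $k$ for some $\nu>0$. Then, for $k\in\R$ and $\zeta\in\mathcal D$, the equation
\[\dot X_t=V(X_t,\zeta_t)\ \mbox{a.e.},\qquad X_0=k\]
has a least solution $X(k,\zeta)$. It is Borel and nonanticipative, and $X_{t+s}(k,\zeta)=X_s(X_t(k,\zeta),\zeta_{t+\cdot})$. If $Y$ is absolutely continuous on $[0,T]$, $Y_0\ge k$ and $\dot Y\ge V(Y,\zeta)$ a.e., then $Y\ge X$ on $[0,T]$. If $k_j\uparrow k$ and $V_j\uparrow V$, where each $V_j$ satisfies the hypotheses with the same $\nu$, then the corresponding least solutions increase to $X$.

With right-continuity in place of left-continuity, the mirror statements hold for the greatest solution.
\end{lem}

\subsection{Necessity and Sufficiency of the Euler Equation}

\begin{prop}\label{P1}
$(K,C)$ is an equilibrium if and only if $(K,u'(C))$ is an Euler path.
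\end{prop}

\begin{proof}
Put $P=u'(C)$, $B_t=\exp\int_0^tr_s\,ds$, $D_t=e^{-\rho t}P_t$ and $N=BD$. By integration by parts, $N$ is a local martingale if and only if $P+\int\lambda$ is one. Let $\tau_a$ be the first time at which $K\le a$. In Steps 1--4, $(K,C)$ is an equilibrium.

\step{1} {\it $N$ is a supermartingale.}
Fix $s<t$, $A\in\F_s$, $0<\Delta<t-s$, and a continuous $\chi:\R^2_{++}\to[0,1]$ with compact support. For $v\in[s,s+\Delta]$, put $\alpha_v=1_A\chi(C_v,B_v)$. Reduce consumption by $\varepsilon\alpha_vB_v$ at time $v$, and raise it by $\varepsilon\alpha_vB_{v+t-s}$ at time $v+t-s$. This never lowers wealth, so it is admissible for small $\varepsilon>0$. Divide the change in utility by $\varepsilon$ and let $\varepsilon\downarrow0$. Bounded convergence for the loss and Fatou's lemma for the gain yield
\[\E\int_s^{s+\Delta}\alpha_vN_{v+t-s}\,dv\le\E\int_s^{s+\Delta}\alpha_vN_v\,dv.\]
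Divide by $\Delta$, let $\Delta\downarrow0$, and then let $\chi\uparrow1$. We obtain $\E[1_AN_t]\le\E[1_AN_s]$. Since $N_0$ is a constant, the claim follows.

\step{2} {\it $P\ge p_-(K)$, and hence $C\le c_{\max}$.}
Write $J=P/p_-(K)=NA$, where $A_s=\exp(-\int_0^s(r_v-\rho)dv)/p_-(K_s)$. By Lemma \ref{L1} i), $A$ is nonincreasing while $J<1$. Fix $t$ and let $\sigma=\inf\{s\ge t:J_s\ge1\}$. On $\{J_t<1\}$, Step 1 gives
\[\Prob(\sigma<\infty\mid\F_t)\le A_t\,\E[N_\sigma1_{\{\sigma<\infty\}}\mid\F_t]\le J_t<1.\]
But if $\sigma=\infty$, then $\dot K\le-\sqrt K$ after $t$, and $K$ reaches zero, which is impossible. Thus $J_t\ge1$ a.s.

\step{3} {\it $P\le p_+(K)$.}
Fix $t$. For $s\ge t$, let $\tilde k$ solve $d\tilde k/ds=(r-\varepsilon_0)\tilde k+w$ with $\tilde k_t=K_t/2$, and put $\tilde c=\varepsilon_0\tilde k$. The function $y_s=e^{\varepsilon_0(s-t)}\tilde k_s$ satisfies $\dot y\ge ry+w$. Hence $y\ge K/2$, and $y$ is nondecreasing while $K\le k_1$. Therefore $y\ge\min\{K_t,k_1\}/2$, and
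\[\int_t^\infty e^{-\rho(s-t)}\big(u(\tilde c_s)-u(C_s)\big)ds\ge U_0(K_t)-u(c_{\max})/\rho.\]
Let $A\in\F_t$ be contained in $\{K_t\ge\delta\}$ for some $\delta>0$. On $A$ and after $t$, replace $C$ by $(1-\varepsilon)C+\varepsilon(\tilde c+x)$, where
\[x_s=\frac{K_tB_s}{2\Delta B_t}1_{[t,t+\Delta]}(s).\]
The resulting wealth is at least $(1-\varepsilon)K+\varepsilon\tilde k$, so the plan is admissible. As $\varepsilon\downarrow0$, the difference quotients of $u$ increase to $P(\tilde c-C+x)$, which is at least $u(\tilde c)-u(C)+Px$. Optimality and monotone convergence give
\[\E\Big[1_A\int_t^{t+\Delta}e^{-\rho(s-t)}P_sx_s\,ds\Big]\le\E\big[1_A(u(c_{\max})/\rho-U_0(K_t))\big].\]
Letting $\Delta\downarrow0$ and using Fatou's lemma, we get $P_tK_t/2\le u(c_{\max})/\rho-U_0(K_t)$ a.s. Now use (\ref{PPLUS}).

\step{4} {\it $N$ is a local martingale.}
Let $a<K_0$, $\sigma=t\wedge\tau_a$ and $\Delta<a/(2L_0)$. By Steps 2 and 3, $K\ge a/2$ on $[0,\sigma+\Delta]$, and $(K,C)$ stays in a fixed compact subset of $I\times\R_{++}$ there. Hence
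\[C+\varepsilon B\,(1_{[0,\Delta]}-1_{[\sigma,\sigma+\Delta]})\]
is admissible for small $\varepsilon$ of either sign. The first-order condition is $\E\int_0^\Delta N=\E\int_\sigma^{\sigma+\Delta}N$. Letting $\Delta\downarrow0$ gives $\E N_\sigma=N_0$. A supermartingale with constant expectation is a martingale, and $\tau_a\to\infty$ as $a\downarrow0$. This proves necessity.

\step{5} {\it Sufficiency.}
Let $(K,P)$ be an Euler path. By concavity, $u(1)-P\le u(C)\le u(c_{\max})$. Thus (\ref{EP}) shows that $U(C)$ and $\E\int_0^\infty DC$ are finite. Let $c$ be admissible, with wealth $k$. Integration by parts shows that
\[D_t(k_t-K_t)+\int_0^tD_s(c_s-C_s)\,ds\]
is a local martingale starting from zero. We localize, use $k\ge0$, and note that $DK$ is bounded up to $\sigma=T\wedge\tau_a$. This gives
\[\E\int_0^\sigma Dc\le\E\int_0^\infty DC+\E[D_\sigma K_\sigma].\]
By (\ref{EP}), the last term is at most $(a+\bar ke^{-\rho T})(P_0+\beta_0T)$ for $a<K_0$. Let $a\downarrow0$ and then $T\to\infty$. By concavity, $U(c)-U(C)\le\E\int_0^\infty D(c-C)\le0$.
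\end{proof}

\subsection{Hidden Complementarity}
For a $C^2$ function $\varphi$ on $I$, put $q_\pm=p_\pm+\varphi$ and
\begin{gather*}
\Sigma=\{(k,q):k\in I,\ q_-(k)\le q\le q_+(k)\},\qquad v(k,q,z)=b(k,q-\varphi(k),z),\\
h(k,q,z)=\lambda(k,q-\varphi(k),z)-\varphi'(k)v(k,q,z).
\end{gather*}
In the variable $Q=P+\varphi(K)$, an Euler path is a process in $\Sigma$ such that $\dot K=v(K,Q,Z)$ and $Q+\int h(K,Q,Z)$ is a local martingale. The function $v$ is increasing in $q$, and Lemma \ref{L1} gives
\begin{equation}\label{BAR}
q_-'v+h\ge0\ \mbox{ at }q=q_-(k),\qquad q_+'v+h\le0\ \mbox{ at }q=q_+(k).
\end{equation}

\begin{lem}\label{L3}
We can choose $\varphi$ so that $q_\pm'(k)\ge1/k$ and $h$ is nondecreasing in $k$ on $\Sigma$.
\end{lem}

\begin{proof}
Choose a continuous nonincreasing function $L\ge\max\{1,L_0\}$ on $I$ with the following properties. First, $L(k)\ge|p_\pm'(k)|+1/k$. Second, on $[k,\bar k]\times[p_-(\bar k),p_+(k)]\times S$, the functions $b$ and $\lambda$ are $L(k)$-Lipschitz in each of their first two variables, and the slope of $b$ in $p$ is at least $1/L(k)$. With $\delta=1/(4+4\bar k)$, define
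\[\ell(k)=\delta\int_0^kL(s)^{-2}ds,\qquad\varphi'=1/\ell.\]
Then $L^2\ell\le\delta\bar k$ and $L^2\ell'=\delta$. In particular, $\ell\le1$ and $\varphi'\ge L$, so $q_\pm'\ge1/k$. The horizontal sections of $\Sigma$ are therefore intervals.

Along such a section, $p=q-\varphi(k)$ falls at the rate $\varphi'$. Since $|\varphi''|=\varphi'^2\ell'$, the lower right Dini derivative of $h$ in $k$ is at least
\[-L(1+\varphi')-L|\varphi''|-L\varphi'+\frac{\varphi'^2}{L}=\frac{\varphi'^2}{L}\big[1-L^2(\ell^2+2\ell+\ell')\big].\]
The bracket is at least $1-3\delta\bar k-\delta>0$.
\end{proof}

We fix this $\varphi$. Let $0<a\le k_1/2$. Since $q_+(0+)=-\infty$, there is $a'<a$ with $q_+(a')=q_-(a)$. Put $\Sigma_a=\Sigma\cap\{k\ge a'\}$. Choose $m=m_a>0$ and $\nu=\nu_a\ge L_0/a$ larger than the Lipschitz constants of $h$ and $v$ on $\Sigma_a$, and put $G=h+mq$. Then
\begin{equation}\label{MON}
G\mbox{ and }v+\nu k\mbox{ are order-preserving in }(k,q)\in\Sigma_a.
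\end{equation}
Indeed, both are nondecreasing along horizontal and vertical segments in $\Sigma_a$. Because $q_-<q_+$ are increasing and continuous, any two ordered points of $\Sigma_a$ are joined by a finite increasing staircase of such segments.

\subsection{Monotone Iteration}
We define a lower and an upper scheme. Each acts on Borel functions $\psi(k,z)$ that are nondecreasing in $k$ and satisfy $q_-\le\psi\le q_+$.

In the {\bf lower scheme}, $\psi$ is defined and left-continuous for $k\in]a,\bar k]$, and
\[(V_\psi,\Gamma_\psi)(k,z)=\begin{cases}
(-L_0,\ mq_-(a)) & \mbox{if }k\le a,\\
(v,G)(k,\psi(k,z),z) & \mbox{if }a<k\le\bar k.
\end{cases}\]
In the {\bf upper scheme}, $\psi$ is defined and right-continuous for $k\in[a,\bar k]$, and on this interval
\[V_\psi(k,z)=\max\{v(k,\psi(k,z),z),-\nu(k-a)\},\qquad\Gamma_\psi(k,z)=G(k,\psi(k,z),z).\]
For $k<a$, the upper scheme uses the values at $a$. For $k>\bar k$, both schemes use the values at $\bar k$.

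By (\ref{BAR}) and Lemma \ref{L1} i), $G(a,q_-(a),z)\ge mq_-(a)$. Together with (\ref{MON}), this shows that $V_\psi+\nu k$ and $\Gamma_\psi$ are nondecreasing in $k$ and in $\psi$. They are left-continuous in the lower scheme and right-continuous in the upper scheme. Let $X^\psi$ be the least solution associated with $V_\psi$ in the lower scheme, and the greatest solution in the upper scheme.

Starting in the domain of $\psi$, the path $X^\psi$ never exceeds $\bar k$. In the lower scheme, it decreases forever once it reaches $a$. In the upper scheme, it never falls below $a$, and $V_\psi=v$ for $k\ge2a$. Define
\[J_\psi(k,\zeta)=\int_0^\infty e^{-mt}\,\Gamma_\psi(X^\psi_t(k,\zeta),\zeta_t)\,dt,\qquad \mathcal T\psi(k,z)=\int J_\psi(k,\zeta)\,\Pi_z(d\zeta).\]

\begin{lem}\label{L4}
In each scheme, $q_-(k)\le J_\psi(k,\zeta)\le q_+(k)$, and $\mathcal T$ is an order-preserving self-map. In the lower scheme, $\mathcal T^jq_-$ increases to a fixed point $\ul\psi^a$. In the upper scheme, $\mathcal T^jq_+$ decreases to a fixed point $\ol\psi^a$.
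\end{lem}

\begin{proof}
By Lemma \ref{L2}, $J_\psi$ is nondecreasing in $k$ and $\psi$. It is therefore enough to prove the bounds for $\psi=q_\pm$.

We have $q_-'V_{q_-}+h\ge0$ on the graph of $q_-$, by (\ref{BAR}) and $V_\psi\ge v$. We also have $V_{q_+}=v$ on the graph of $q_+$; in the upper scheme, this holds because $v\ge0$ there for $k\le2a\le k_1$. Thus, along the corresponding paths and within the domain of $\psi$,
\[\frac{d}{dt}\big[e^{-mt}q_-(X_t)\big]\ge-e^{-mt}\Gamma_{q_-},\qquad\frac{d}{dt}\big[e^{-mt}q_+(X_t)\big]\le-e^{-mt}\Gamma_{q_+}.\]
In the upper scheme, integration over $\R_+$ gives the bounds. In the lower scheme, integrate up to the hitting time $\tau$ of $a$, and note that the rest of $J_\psi$ equals $e^{-m\tau}q_-(a)\le e^{-m\tau}q_+(a)$.

In the lower scheme, Lemma \ref{L2}, (E) and bounded convergence show that $\mathcal T\psi_j(k_j,z)\uparrow\mathcal T\psi(k,z)$ whenever $\psi_j\uparrow\psi$ and $k_j\uparrow k$. Hence $\mathcal T\psi$ is left-continuous, and the limit of the iterates is a fixed point. The upper scheme is symmetric.
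\end{proof}

Let $\psi$ be one of these fixed points, fix a basis, and put $X=X^\psi(k_0,Z)$. In the lower scheme, set $\psi=q_-(a)$ for $k\le a$. The flow property and the Markov property give
\[\psi(X_t,Z_t)=\E\Big[\int_t^\infty e^{-m(s-t)}\Gamma_\psi(X_s,Z_s)\,ds\,\Big|\,\F_t\Big].\]
Therefore $\psi(X,Z)$ has a c\`adl\`ag version $Q$, and $Q+\int(\Gamma_\psi-mQ)$ is a martingale. The integrand equals $h(X,Q,Z)$ a.e.; in the lower scheme, this holds until $X$ reaches $a$, and the integrand vanishes afterwards. We call $(X\vee a,Q)$ the {\bf path of the scheme}. It takes values in $\Sigma$.

\begin{lem}\label{L5}
Let $(K,Q)$ be adapted with values in $\Sigma$, where $K$ is locally absolutely continuous and $Q$ is c\`adl\`ag. Suppose that $\dot K=v(K,Q,Z)$ a.e.\ on $\{K>a\}$. Suppose also that $Q+\int\tilde h$ is a local martingale, where $\tilde h$ is progressively measurable and bounded on $\{K\ge\delta\}$ for each $\delta>0$. Then the following hold a.s.\ for each $t$.
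\begin{enumerate}[i)]
\item If $\tilde h\ge h(K,Q,Z)$ on $\{K>a\}$, then $Q_t\ge\ul\psi^a(K_t,Z_t)$ on $\{K_t>a\}$.
\item If $\tilde h\le h(K,Q,Z)$, then $Q_t\le\ol\psi^a(K_t\vee a,Z_t)$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove the inequalities for each iterate by induction. They hold for the initial functions $q_\mp$. Suppose that they hold for an iterate $\psi$. By Fubini's theorem, they then hold for almost all times, a.s. Below, $X_s$ for $s\ge t$ denotes the path $X^\psi$ started at time $t$ from $K_t\vee a$ and driven by $Z$.

i) Work on $\{K_t>a\}$, and let $\tau=\inf\{s\ge t:K_s\le a\}$. On $[t,\tau]$ we have $\dot K\ge V_\psi(K,Z)$, so $X\le K$. By (\ref{MON}), $\Gamma_\psi(X,Z)\le G(K,Q,Z)$ a.e.\ before $\tau$. After $\tau$, $\Gamma_\psi(X,Z)=mq_-(a)$, while $Q_\tau\ge q_-(a)$. Since $Q$ and $\tilde h$ are bounded on $[t,\tau]$,
\begin{align*}
Q_t&\ge\E\Big[\int_t^\tau e^{-m(s-t)}G(K_s,Q_s,Z_s)\,ds+e^{-m(\tau-t)}Q_\tau\,\Big|\,\F_t\Big]\\
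&\ge\E[J_\psi(K_t,Z_{t+\cdot})\mid\F_t]=\mathcal T\psi(K_t,Z_t).
\end{align*}
The terminal term is understood to be zero if $\tau=\infty$.

ii) The derivative of $K\vee a$ is at most $V_\psi(K\vee a,Z)$ a.e. On $\{K>a\}$ this follows from the induction hypothesis, and elsewhere from $V_\psi(a,\cdot)\ge0$. Hence $K\vee a\le X$.

Let $\sigma=\inf\{s\ge t:Q_s\le q_-(a)\}$. For $t\le s<\sigma$, we have $q_+(K_s)>q_-(a)$, so $K_s>a'$. Thus $(K_s,Q_s)\le(X_s,\psi(X_s,Z_s))$ are points of $\Sigma_a$ for almost all such $s$, and $G(K,Q,Z)\le\Gamma_\psi(X,Z)$. If $\sigma<\infty$, then Lemma \ref{L4} gives $Q_\sigma\le q_-(a)\le J_\psi(X_\sigma,Z_{\sigma+\cdot})$. The computation in i), with $\sigma$ in place of $\tau$ and the inequalities reversed, yields $Q_t\le\mathcal T\psi(K_t\vee a,Z_t)$.
\end{proof}

\subsection{Existence of Recursive Equilibria}
Put $a_n=2^{-n}k_1$ for $n\ge1$. The path of either scheme for $a_{n+1}$ satisfies the corresponding hypotheses of Lemma \ref{L5} for $a=a_n$. Taking $t=0$, we see that $\ul\psi^{a_n}$ increases and $\ol\psi^{a_n}$ decreases with $n$, on their common domains. Denote the limits on $I\times S$ by $\ul\psi$ and $\ol\psi$. By (E), they are nondecreasing in $k$; the first is left-continuous and the second is right-continuous. Define
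\[\ol c=\hat c(\ul\psi-\varphi),\qquad\ul c=\hat c(\ol\psi-\varphi).\]

\begin{thm}\label{T1}
Suppose that Assumptions 1--3 hold. Then $\ol c$ and $\ul c$ are recursive equilibria. More precisely, the following hold for every $k_0\in I$ and every basis.
\begin{enumerate}[i)]
\item Almost surely, among solutions with values in $I$ that start from $k_0$, the equation $\dot K=F(K,\ol c(K,Z),Z)$ has a least one $\ul K$, and $\dot K=F(K,\ul c(K,Z),Z)$ has a greatest one $\ol K$. Together with c\`adl\`ag versions of $\ol c(\ul K,Z)$ and $\ul c(\ol K,Z)$, respectively, they are equilibria.
\item Every equilibrium $(K,C)$ with $K_0=k_0$ satisfies, a.s.\ for each $t$,
\[\ul K_t\le K_t\le\ol K_t,\qquad\ul c(K_t,Z_t)\le C_t\le\ol c(K_t,Z_t).\]
\end{enumerate}
\end{thm}

\begin{proof}
We treat the two schemes together. Write $\psi^n$ for the fixed point at $a_n<k_0$, $\psi$ for its limit, $V^n=V_{\psi^n}$, and $X^n=X^{\psi^n}(k_0,Z)$. Let $Q^n$ be the c\`adl\`ag version of $\psi^n(X^n,Z)$.

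\step{1} {\it The paths converge.}
In the lower scheme, $V^n\le V^{n+1}$, so $X^n\le X^{n+1}$ by Lemma \ref{L2}. In the upper scheme, the derivative of $X^{n+1}\vee a_n$ is at most $V^n(X^{n+1}\vee a_n,Z)$, so $X^{n+1}\le X^n$. All these paths are $L_0$-Lipschitz. Hence they converge monotonically and locally uniformly to an adapted process $X$.

The same comparison applies to any locally absolutely continuous $Y$ with values in $I$ and $Y_0=k_0$. It gives
\begin{equation}\label{CMP}
\begin{split}
\dot Y\ge v(Y,\ul\psi(Y,Z),Z)\ &\Rightarrow\ Y\ge X\quad\mbox{(lower scheme)},\\
\dot Y\le v(Y,\ol\psi(Y,Z),Z)\ &\Rightarrow\ Y\le X\quad\mbox{(upper scheme)}.
\end{split}
\end{equation}

\step{2} {\it The limit stays positive.}
Let $2a_n<\delta<k_0$, and let $\tau$ be the first time at which $X^n=\delta$. Up to $\tau$, the pair $(X^n,Q^n-\varphi(X^n))$ satisfies the conditions for an Euler path. Thus (\ref{EP}) applies at $\tau\wedge T$, and
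\[p_-(\delta)\,\Prob(\tau\le T)\le p_+(k_0)+\beta_0T.\]
Letting $n\to\infty$ gives the same bound for $p_-(\delta)\,\Prob(\min_{[0,T]}X<\delta)$. Since $p_-(0+)=\infty$, a.s.\ $X_t>0$ for all $t$.

\step{3} {\it The limit is an Euler path.}
For $3a_j<k_0$, let $\sigma_j=\inf\{t:\min\{X^j_t,X_t\}\le3a_j\}$. By Steps 1 and 2, $\sigma_j\to\infty$ a.s. For $n\ge j$, the path $X^n$ lies between $X^j$ and $X$. Hence, on $[0,\sigma_j]$,
\[X^n\ge3a_j,\qquad\dot X^n=v(X^n,\psi^n(X^n,Z),Z).\]
The functions $\psi^n$ and the paths $X^n$ move in the same direction. By (E), $\psi^n(X^n_t,Z_t)$ converges monotonically to $\psi(X_t,Z_t)$. Bounded convergence gives $\dot X=v(X,\psi(X,Z),Z)$ a.e.

By right-continuity, a.s.\ the sequence $(Q^n_t)_{n\ge j}$ is monotone for all $t$ with $\min\{X^j_t,X_t\}>2a_j$, and in particular on $[0,\sigma_j]$. The martingales $Q^n+\int h(X^n,Q^n,Z)$, stopped at $\sigma_j\wedge T$, are uniformly bounded, and their terminal values converge a.s. By Doob's inequality, they converge uniformly in time, in $L^2$. Consequently, $Q=\lim Q^n$ is a c\`adl\`ag version of $\psi(X,Z)$, and $Q+\int h(X,Q,Z)$ is a local martingale. Thus $(X,Q-\varphi(X))$ is an Euler path. Proposition \ref{P1} and (\ref{CMP}) prove i).

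\step{4} {\it Extremality.}
Let $(K,C)$ be any equilibrium, and put $Q=u'(C)+\varphi(K)$. By Proposition \ref{P1}, both parts of Lemma \ref{L5} apply with $\tilde h=h(K,Q,Z)$ for every $a_n$. Letting $n\to\infty$, we obtain
\[\ul\psi(K_t,Z_t)\le Q_t\le\ol\psi(K_t,Z_t).\]
These are the bounds on $C_t$. The bounds on $K_t$ follow from (\ref{CMP}), because $v$ is increasing in $q$.
\end{proof}

Every iterate of the lower scheme lies below $\ul\psi$, and every iterate of the upper scheme lies above $\ol\psi$. Thus, stopping the iterations at any stage gives bounds that hold for all equilibria.

\begin{cor}\label{C1}
The equilibrium from $(k_0,z)$ is unique, on any given basis, if and only if $\ul c(k_0,z)=\ol c(k_0,z)$. In this case, $\ul c(\cdot,z)$ and $\ol c(\cdot,z)$ are continuous at $k_0$.
\end{cor}

\begin{proof}
If the two values differ, then Theorem \ref{T1} gives two equilibria. Suppose that they agree. Let $(\ul K,\ul Q)\le(\ol K,\ol Q)$ be the two extremal paths. By (\ref{MON}), $e^{-m_at}(\ol Q_t-\ul Q_t)$ is a nonnegative supermartingale until $\ul K$ reaches $a$. It starts from zero, so it vanishes. Since $a$ is arbitrarily small, $\ol Q=\ul Q$.

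Then $\ul K$ and $\ol K$ solve the same locally Lipschitz equation, and so they coincide. By Theorem \ref{T1} ii), every equilibrium has this capital path, which determines consumption. Finally, $\ul\psi\le\ol\psi$ are nondecreasing, and they are left- and right-continuous, respectively. Hence both are continuous wherever they agree.
\end{proof}

\begin{cor}
Consider two economies that satisfy Assumptions 1--3 and differ only in that $R_1\le R_2$. Then $\ul c_2\le\ul c_1$ and $\ol c_2\le\ol c_1$. From a common initial state, $\ul K^1\le\ul K^2$ and $\ol K^1\le\ol K^2$ at all dates.
\end{cor}

\begin{proof}
We may use the same $p_\pm$ and $\varphi$ for both economies. Then $h_1\le h_2$. Apply Lemma \ref{L5} i) in economy 1 to the least equilibrium of economy 2, and Lemma \ref{L5} ii) in economy 2 to the greatest equilibrium of economy 1. At $t=0$, this gives $\ul\psi_1\le\ul\psi_2$ and $\ol\psi_1\le\ol\psi_2$. Now use (\ref{CMP}).
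\end{proof}

\section{Examples}
\subsection{The Non-Smooth Fiscal Policy}
Let output be $zf(k)$, where $z$ lies in a compact subset of $\R_{++}$. Assume that $f(0)=0$, and that $f$ is continuous, increasing, concave, and $C^2$ on $\R_{++}$, with $f'(0+)=\infty$ and $f'(\infty)=0$. Capital depreciates at the rate $d>0$. As in \cite{H}, the government spends
\[g(k,c,z)=B\max\{Azf(k)-c,0\},\qquad0<A,B<1.\]
We finance this by a flat income tax at the rate $\tau=g/(zf(k))\le AB$. With competitive factor prices,
\[F=zf(k)-dk-c-g,\quad R=(1-\tau)zf'(k)-d,\quad w=(1-\tau)z\big(f(k)-kf'(k)\big).\]
Assumptions 2 and 3 hold with $\kappa=1-B$ and any sufficiently large $\bar k$. Thus Theorem \ref{T1} applies for every CRRA utility and every productivity process of this kind.

More generally, let $\tau(k,c,z)$ be any income tax rate with values in $[0,\tau_1]$, where $\tau_1<1$, and suppose that the proceeds are rebated. Theorem \ref{T1} applies whenever $\tau$ is Borel and locally Lipschitz in $(k,c)$, uniformly in $z$. The schedule may alternate between progressive and regressive ranges.

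\subsection{Two Capital Goods}
Consider a deterministic economy with two sectors, $\rho=1/2$ and $I=]0,16]$. The instantaneous utility is $2\sqrt{c_1}+2\sqrt{c_2}$, and
\[\dot K_i=2\sqrt{K_i}-K_i/2-C_i,\qquad i=1,2.\]
Capital of type $i$ is taxed at the rate $\tau_i(K,C)$, and the proceeds are rebated. The household faces the constraints in (\ref{HH}) for each good, with
\[r_i=K_i^{-1/2}-\tfrac12-\tau_i,\qquad w_i=\sqrt{K_i}+\tau_iK_i.\]
A {\bf tax rule} is a locally Lipschitz map $\tau:I^2\times\R^2_{++}\to\R^2$ with $\|\tau\|=\sup\max_i|\tau_i|\le1/100$. Equilibrium is defined as before. A recursive equilibrium is any function $\gamma$ on $I^2$ such that, from every initial state, some equilibrium satisfies $C_t=\gamma(K_t)$ for all $t$.

\begin{thm}\label{T2}
For every tax rule, an equilibrium exists from every initial state. For every $\eta\in]0,1/100]$, there are a $C^\infty$ tax rule $\tau^0$, which depends only on $K$ and satisfies $\|\tau^0\|<\eta$, and a number $\eta'>0$ such that no tax rule $\tau$ with $\|\tau-\tau^0\|<\eta'$ admits a recursive equilibrium.
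\end{thm}

\begin{proof}
Put $x_i=\sqrt{K_i}$ and $e_i=C_i/K_i-3/2$. The resource constraints and the Euler equations become
\begin{equation}\label{SYS}
\dot x_i=1-x_i-\tfrac12e_ix_i,\qquad\dot e_i=(\tfrac32+e_i)(e_i-2\tau_i).
\end{equation}

\step{1} {\it If $\|\tau\|\le\eta$, the equilibria are the solutions of $(\ref{SYS})$ on $\R_+$ that start with $x\in]0,4]^2$ and satisfy $|e_i|\le2\eta$ at all times.}
The household's problem separates across goods. Along a given equilibrium, regard $\tau_i$ as a function of time and time as the shock. Each sector then satisfies Assumptions 1--3, so Proposition \ref{P1} gives (\ref{SYS}) and $u'(C_i)\le p_+(K_i)$. If $e_i>2\eta$ at some time, then $e_i$ blows up in finite time, which is impossible. If $e_i<-2\eta$ at some time, then $C_i/K_i\to0$ while $x_i$ stays away from zero. This contradicts $u'(C_i)\le p_+(K_i)$.

Conversely, if $|e_i|\le2\eta$, then $(K_i,C_i)$ stays in a compact subset of $I\times\R_{++}$. Marginal utility is bounded, and Step 5 of the proof of Proposition \ref{P1} proves optimality.

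\step{2} {\it Existence.}
We use Wa\.zewski's argument. Fix $x(0)$, and let $e(0)$ range over the square $[-3\eta,3\eta]^2$. While $e$ is in this square, $x$ stays in a compact subset of $]0,4]^2$. If $|e_i|>2\eta$, then $|e_i|$ is strictly increasing. If every solution left the square, its exit point would therefore define a continuous retraction of the square onto its boundary. Hence some solution stays in the square, and it must satisfy $|e_i|\le2\eta$.

\step{3} {\it Construction of $\tau^0$.}
Put $\xi=x_1$ and $y=x_2-1$. We take
\[\tau^0_1=\delta\,\alpha(\xi)\,s(y/\varepsilon),\qquad\tau^0_2=\mu\,\beta(\xi).\]
Here $\alpha$ is smooth, nonzero and supported in $]0.7,0.8[$, with $0\le\alpha\le1$. The function $s$ is smooth, $|s|\le1$, and $s(t)=\operatorname{sign}t$ for $|t|\ge1$. The function $\beta$ is smooth and supported in $]0.2,0.7[$. We choose $\beta,\mu,\delta,\varepsilon$ in this order, keeping $\|\tau^0\|<\eta$.

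Consider equilibria that start with $\xi=0.2$. We have $\dot\xi\ge0.19$ while $\xi\le0.8$. After $\xi$ passes $0.8$, it never returns and the taxes vanish, so $e=0$ by the argument of Step 1. Using $\xi\in[0.2,0.8]$ as the independent variable, and writing $\sigma=(1-\xi-e_1\xi/2)^{-1}$, we have
\begin{equation}\label{XI}
\frac{de_i}{d\xi}=\sigma(\tfrac32+e_i)(e_i-2\tau^0_i),\quad\frac{dy}{d\xi}=-\sigma\big((1+\tfrac12e_2)y+\tfrac12e_2\big),\quad e(0.8)=0.
\end{equation}
Conversely, solving (\ref{XI}) backwards preserves $|e_i|\le2\eta$. Thus every solution with $|y|<1$ defines an equilibrium.

Put $p=y(0.7)$ and $E=e_1(0.7)$. On $[0.7,0.8]$, we have $e_2=0$, and $y$ lies between $p/2$ and $p$. Let $E_\pm$ be the values of $E$ obtained when $\tau^0_1$ is replaced by $\pm\delta\alpha$. Comparison for the scalar equation for $e_1$ gives
\[-2\delta\le E_-<0<E_+\le2\delta,\qquad E\in[E_-,E_+].\]
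If $\pm p\ge2\varepsilon$, then $E=E_\pm$, and each such $p$ corresponds to exactly one solution.

On $[0.2,0.7]$, we have $\tau^0_1=0$. Hence $e_1$ and $\sigma$ depend only on $(\xi,E)$, and both have positive derivatives in $E$. The function $e_2$ depends only on $(\xi,E,\mu)$. The equation for $y$ is linear, so
\[y(\xi)=A(\xi,E,\mu)\,p+H(\xi,E,\mu),\]
where $A$ and $H$ are smooth. The bounds $|e_i|\le0.02$ give $1\le A\le6$ and $|H|\le0.11$. Moreover, $H(\xi,E,0)=0$. Linearizing (\ref{XI}) in $\mu$ at zero, we find
\[\partial_\mu H(\xi,E,0)=\int_\xi^{0.7}\mathcal K(\xi,t,E)\beta(t)\,dt,\]
where
\[\mathcal K(\xi,t,E)=\tfrac35\sigma(t,E)\big(\exp(T)-\exp(-\tfrac32T)\big),\qquad T=\int_\xi^t\sigma(t',E)\,dt'.\]
In particular, $\partial_E\mathcal K>0$ for $\xi<t$.

Let $\beta$ be the sum of a negative bump in $]0.5,0.7[$ and a sufficiently large positive bump in $]0.2,0.5[$. Then, at $(E,\mu)=(0,0)$, the derivative $\partial_E\partial_\mu H$ is negative for $\xi=0.5$ and positive for $\xi=0.2$. We can therefore fix a small $\mu>0$, and then a small $\delta>0$, such that
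\[\partial_EH(0.5,E,\mu)<0<\partial_EH(0.2,E,\mu)\quad\mbox{for all }E\in[E_-,E_+].\]
Finally, choose $p_0$ and $\varepsilon$ with
\[0<12\varepsilon<p_0<0.1,\qquad12p_0<H(0.5,E_-,\mu)-H(0.5,E_+,\mu).\]

\step{4} {\it Two unique equilibria cross.}
Let $(y^\pm,e^\pm)$ be the equilibria with $p=\pm p_0$. Each is the only equilibrium from its initial state. Indeed, any equilibrium with $p<2\varepsilon$ satisfies
\[y(0.2)<H(0.2,E_+,\mu)+12\varepsilon<y^+(0.2),\]
and $y(0.2)$ is strictly increasing in $p$ for $p\ge2\varepsilon$. The argument for $y^-$ is symmetric. By construction,
\begin{equation}\label{CROSS}
y^+(0.2)>y^-(0.2),\quad y^+(0.5)<y^-(0.5),\quad e_1^+>e_1^-\mbox{ on }[0.2,0.5].
\end{equation}
Thus $y^+(\xi)=y^-(\xi)$ for some $\xi\in]0.2,0.5[$. The two equilibria pass through the same pair of capital stocks with different consumption. No recursive equilibrium can generate both.

\step{5} {\it Robustness.}
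Suppose that $\|\tau^n-\tau^0\|\to0$ and that each $\tau^n$ has a recursive equilibrium. Consider the paths that it generates from the two initial states of Step 4. For large $n$, they solve (\ref{SYS}) with $|e_i|\le2\eta$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to solutions for $\tau^0$ with the same bound. By Steps 1 and 4, the limits are $(y^\pm,e^\pm)$. Since $\dot\xi\ge0.19$, the convergence is also uniform in $\xi\in[0.2,0.5]$. Hence (\ref{CROSS}) holds for some $\tau^n$, which is a contradiction.
\end{proof}

The conflict in Step 4 is not confined to one state. Varying $p$ near $p_0$ and near $-p_0$ gives two families of unique equilibria. Each family covers a neighbourhood of the crossing point, and they prescribe different consumption throughout it.

Step 1 also shows that the two equilibria in Theorem \ref{T1} can differ. Take a single sector, and let $\tau$ be $e/2$ truncated to $[-\eta,\eta]$. Every constant $e\in[-2\eta,2\eta]$ then gives an equilibrium, so $\ul c(k)=(3/2-2\eta)k$ and $\ol c(k)=(3/2+2\eta)k$.

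\section{Discussion}
Formally, $\Lambda=u'(\gamma)$ solves
\[b(k,\Lambda,z)\,\partial_k\Lambda+\mathcal L\Lambda+\lambda(k,\Lambda,z)=0,\]
where $\mathcal L$ is the generator of $Z$. This equation results from differentiating the household's HJB equation in its own wealth and imposing market clearing. In the planner's problem of \cite{H}, concavity makes the derivative of the value function monotone, and the relevant solution is unique. In the market economy, uniqueness can fail, and the monotonicity of $\Lambda+\varphi$ takes the place of concavity.

Monotone iteration on the Euler equation of a distorted economy goes back to Coleman \cite{C}; see also \cite{GH,MMR}. The closest economic work is Datta, Reffett and Wo\'zny \cite{DRW}. They use multistep monotone maps to construct and compare recursive equilibria in discrete-time economies with dynamic complementarities and indeterminacy. Pierri \cite{P} studies the numerical consequences of lacking a constructive existence result under state-contingent taxes.

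Theorem \ref{T1} concerns continuous time, so it does not contain these discrete-time results. Its new features are that the return may depend in an arbitrary locally Lipschitz way on both capital and consumption, and that the recursive equilibria bound all sequential and sunspot equilibria. We know of no earlier existence theorem of this generality.

Non-existence of recursive equilibrium is itself due to Santos \cite{S}. Theorem \ref{T2} shows that it occurs, robustly and for arbitrarily small taxes, as soon as a second capital good is added to a model covered by Theorem \ref{T1}.

Several of our tools have precedents. Least and greatest solutions of forward--backward systems with complementarities appear in Dianetti \cite{D}, Mou and Zhang \cite{MZ}, and Lions and Seeger \cite{LS}, where the order structure is an assumption. Bansil and M\'esz\'aros \cite{BM} use a shear of the costate to reveal displacement monotonicity in mean field games, under conditions that imply uniqueness. We use a shear to produce complementarity, which requires no such condition and permits multiplicity. The resulting one-sided bound on $\Lambda$ is analogous to Oleinik's estimate for scalar conservation laws with convex flux. The retraction argument in Theorem \ref{T2} is classical; see Chapter X of Hartman \cite{HA}.

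\section{Concluding Remarks}
With one capital good, recursive equilibria exist under general non-smooth fiscal rules, and two of them bound the whole equilibrium set. With two capital goods, a small tax can leave no recursive equilibrium at all.

Three questions remain open here. First, our iterations converge monotonically, but we give no rate. Second, we assume a maximal sustainable capital stock, which excludes sustained growth. Third, we use the fact that investment falls when consumption rises. This can fail when labour supply is elastic and returns to scale are strongly increasing, and our argument does not cover that case.

\appendix
\section{Proofs of Lemmas}

\begin{proof}[{\bf Proof of Lemma \ref{L1}}]
The integral in the definition of $p_-$ is $C^1$ and nonincreasing in $k$. It tends to infinity as $k\downarrow0$, and it is at most $u'((\bar f(k)+\sqrt k)/\kappa)$. This proves the first assertions.

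i) If $p\le p_-(k)$, then $\kappa\hat c(p)\ge\bar f(k)+\sqrt k$, so $b\le-\sqrt k$. Since $p_-'/p_-\le-(\rho+d)/\sqrt k$, we have $(p_-'/p_-)b\ge\rho+d\ge-\lambda/p$.

ii) At $p=p_+(k)$, consumption is at most $\rho k$. Hence $w\ge0$ gives $b\ge(R-\rho)k$, and $b\ge0$ if $k\le k_1$. Moreover,
\[\frac{p_+'b+\lambda}{p_+}=\frac{n'}{n}\,b+\Big(R-\rho-\frac bk\Big).\]
The second term is nonpositive. The first is nonpositive for $k\le k_1$ and zero otherwise.

iii) We have $-d\bar k-c_{\max}\le b\le\bar f(\bar k)$. Also, $\lambda\ge0$ for $k\le k_1$, and $\lambda\ge-(\rho+d)p_+(k_1)$ otherwise.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{L2}}]
The operator
\[(\Phi Y)_t=e^{-\nu t}k+\int_0^te^{-\nu(t-s)}\big[V(Y_s,\zeta_s)+\nu Y_s\big]ds\]
is order-preserving, and its fixed points are the solutions. Let $M=\sup|V|$ and $Y^0_t=k-Mt$, so that $Y^0\le\Phi Y^0$. Any $Y$ as in the statement satisfies $Y\ge Y^0$ and $Y\ge\Phi Y$, and $k+Mt$ is one such function. Thus $\Phi^jY^0$ increases to a limit $X$ that lies below every such $Y$. By left-continuity, $X=\Phi X$.

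The iteration shows that $X$ is Borel and nonanticipative. The flow property follows from minimality, since shifts and concatenations of solutions are solutions. In the last assertion, the least solutions for $(V_j,k_j)$ increase and lie below $X$, by the comparison just proved. By (E), their limit is a fixed point of $\Phi$, so it equals $X$. The mirror statements follow by replacing $k$ with $-k$.
\end{proof}

\end{document}
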